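\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\title{The elementary theory of derivations of the Frobenius map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\fr}{Fr}
\DeclareMathOperator{\dcf}{DCF}
\DeclareMathOperator{\acfa}{ACFA}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\tp}{tp}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\TF}{T_{\operatorname{Frob}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We determine the first-order sentences which hold in $\fr^n-\dcf_p$ for all but finitely many prime powers $p^n$. We do the same for $\dcf_p$ expanded by the map $x\mapsto x^{p^n}$. Both limit theories have explicit geometric axioms, both are decidable, and all their completions are simple. For $n=1$ the limit is the model companion of the theory of fields of characteristic zero with a (twisted) derivation and an endomorphism into its constants. This extends Hrushovski's theorem on the elementary theory of the Frobenius automorphisms to differentially closed fields.
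\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n\geqslant 0$. An additive map $\partial$ on a field of characteristic $p$ is an \textit{$\fr^n$-derivation} if
$$\partial(xy)=x^{p^n}\partial(y)+y^{p^n}\partial(x).$$
Fields with such a map have a stable model companion $\fr^n-\dcf_p$. For $n=0$ this is the theory $\dcf_p$ (see \cite{Wo}), and for $n>0$ it was found by Kowalski \cite{Ko}. Gogolok \cite{Go} showed that naming the inverse of Frobenius suffices for quantifier elimination, and looked for axioms which are the same for all $n$. These results concern one prime power $p^n$ at a time. Here we let $p^n$ grow and determine all the sentences which are eventually true.

We need few facts about the individual theories. The kernel of $\partial$ on $K$ is the field of \textit{constants} $K^\partial$, and $K$ is \textit{strict} if $K^\partial=K^p$. Models of $\fr^n-\dcf_p$ are strict and separably closed. By \cite[Lemma 2.1]{Go}, every extension of a strict $\fr^n$-differential field is separable. We do not use any particular axiomatization of $\fr^n-\dcf_p$.

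The prototype for our problem is the theorem of Ax on finite fields \cite{Ax}. Hrushovski \cite{Hr} extended it to algebraically closed fields with the map $x\mapsto x^q$, where the limit theory is $\acfa$. The closest earlier work is that of Chatzidakis and Hrushovski \cite{CH04}, who found the limit theory of imperfect separably closed fields with $x\mapsto x^q$. Dor and Halevi \cite{DH} added a valuation. In the presence of a derivation, the known results point in opposite directions. Without Frobenius, the theories $\dcf_p$ converge to $\dcf_0$, as one sees by comparing the axioms of Wood and Blum. But the asymptotic theory of the separable closures of the fields $\mathbb{F}_p(t)$, with the derivation $d/dt$, is undecidable \cite{CH03}. We know of no earlier result for $\dcf_p$ with Frobenius, or for $\fr^n-\dcf_p$ with $n>0$. In the second case Frobenius cannot be left out, because for $\partial\neq 0$ the equality $y=x^{p^n}$ is equivalent to
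$$(\forall t)\ \ \partial(x^2t)-2y\,\partial(xt)+y^2\partial(t)=0.$$

We treat the two cases together. Fix $e\in\{0,1\}$ and work in the language of rings with unary function symbols $\sigma,\partial$. For $q=p^n$ with $n>0$, a \textit{standard model of level $q$} is a structure $(K,\sigma,\partial)$ such that
$$\sigma(x)=x^q,\qquad (K,\partial)\models \fr^{en}-\dcf_p.$$
Thus $e=0$ gives $\dcf_p$ with Frobenius, while $e=1$ gives $\fr^n-\dcf_p$ with a name for a uniformly definable map. Put $\tau=\sigma^e$. A \textit{$\tau$-derivation} is an additive map satisfying $\partial(xy)=\tau(x)\partial(y)+\tau(y)\partial(x)$. By a \textit{$\sigma$-differential field} we mean a field $K$ with an endomorphism $\sigma$ and a $\tau$-derivation $\partial$ such that $\partial\circ\sigma=0$ and, if $K$ has characteristic $p>0$, such that $\sigma(K)\subseteq K^{p^k}$ for all $k$. In characteristic $p$ we then have endomorphisms $\sigma_k(x)=\sigma(x)^{1/p^k}$. In characteristic zero we put $\sigma_k=\sigma$. In both cases $\partial\circ\sigma_k=0$.

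Let $\TF$ be the following theory.
\begin{enumerate}
\item $K$ is a separably closed $\sigma$-differential field.
\item If $K$ has characteristic $p>0$, then $K^\partial=K^p$.
\item Let $\rho=\sigma_k$ for some $k\geqslant 0$. Let $V$ and $W\subseteq V\times V^\rho$ be varieties over $K$ such that both projections of $W$ are dominant. Assume that the first $d$ coordinates on $V$ form a separating transcendence basis of $K(W)$ over $K(V^\rho)$. Let $W_0\subseteq W$ be non-empty and open, and let $g_1,\dotsc,g_d\in K(V)$. Then there is $a\in V(K)$, at which all $g_i$ are defined, such that
$$(a,\rho(a))\in W_0,\qquad \partial(a_i)=g_i(a)\ \text{ for } i\leqslant d.$$
\item Assume $K^\partial\neq\sigma(K)$. Let $N\geqslant 0$ and let $c_1,\dotsc,c_s\in K$ be linearly independent over $\sigma(K)$. Then $a$ in (3) can be chosen so that the products $c_ja_1^{\nu_1}\dotsm a_d^{\nu_d}$, where $j\leqslant s$ and $0\leqslant \nu_i\leqslant N$, are linearly independent over $\sigma(K)$.
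\end{enumerate}
The hypotheses in (3) concern irreducibility, dimensions and generic ranks of Jacobian matrices. So, as for $\acfa$ in \cite{CH99}, we obtain a recursive first-order scheme by bounding the \textit{complexity} of the data, that is, the number of variables and the number and degrees of the polynomials involved. An instance with $k>0$ is stated for one prime $p$, under the hypothesis $p=0$.

Our main result (Theorem \ref{main}) is that \textit{a sentence holds in the standard models of all but finitely many levels if and only if it follows from $\TF$, and that $\TF$ is decidable}. The models of $\TF$ come in the following \textit{kinds}:
\begin{itemize}
\item[(A)] characteristic zero and $K^\partial=\sigma(K)$, arising for $n=1$ and $p\to\infty$;
\item[(B)] characteristic zero and $K^\partial\neq\sigma(K)$, arising for $n\geqslant 2$ and $p\to\infty$;
\item[(C$_p$)] characteristic $p$, arising for fixed $p$ and $n\to\infty$.
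\end{itemize}
We show that the complete theory of a model is determined by its kind and by the action of $\sigma$ on the algebraic closure of the prime field. It follows that the truth of a sentence in $\fr^n-\dcf_p$ is eventually periodic in $n$, and is given by a Chebotarev condition on $p$ (Corollary \ref{periodic}).

Section 2 contains the algebra. Its first lemma carries the argument of \cite[Lemma 2.1]{Go} over to the limit. In Section 3 we prove the main theorem. The deep input there is Hrushovski's theorem, which produces points over the algebraic closure, where no non-zero $\fr^n$-derivation exists. The work lies in passing from these points to solutions of differential equations, and in controlling linear dependence over $K^q$ uniformly in $q$. In Section 4 we show that all completions of $\TF$ are simple (Theorem \ref{simple}) and we obtain Lang--Weil type estimates for subsets of $\mathbb{F}_q^m$ defined using $\partial$ (Corollary \ref{count}).

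\vspace{0.5cm}

Throughout, varieties are affine and geometrically integral, and $V^\rho$ is obtained by applying $\rho$ to the equations of $V$. Similarly, $f^\sigma$ and $f^\partial$ are obtained by applying $\sigma$ and $\partial$ to the coefficients of a polynomial $f$. We write $K^s$ for the separable closure of $K$.

\section{Free extensions}

In this section we fix one of the kinds, and all $\sigma$-differential fields have the corresponding characteristic. We call such a field $K$ \textit{closed} if it is separably closed and moreover $K^\partial=\sigma(K)$ for kind (A), and $K^\partial=K^p$ for kind (C$_p$). For kind (B) there is no further condition. Models of $\TF$ of the given kind are closed.

An extension $K\subseteq L$ of $\sigma$-differential fields is \textit{free} if $K$ and $\sigma(L)$ are algebraically disjoint over $\sigma(K)$. Equivalently, $\sigma$ preserves algebraic independence over $K$ of tuples from $L$. This is a form of the transformal separability of \cite{CH04}. Algebraic extensions and elementary extensions are free, a tower of two free extensions is free, and a subextension of a free extension of $K$ is free over $K$.

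A map $\partial\colon K\to L$ is a $\tau$-derivation exactly when $\tau+\varepsilon\partial$ is a ring homomorphism into the dual numbers $L[\varepsilon]$. So $\tau$-derivations are derivations into $L$, regarded as a module via $\tau$, and the usual rules apply. They extend along separable extensions, and they extend uniquely once their values on a separating transcendence basis are chosen.

\begin{lemma}\label{lindisj}
Let $K$ be closed and let $K\subseteq L$ be an extension of $\sigma$-differential fields. Assume that the kind is \textup{(A)} or that the extension is free. Then $L$ is regular over $K$, and $K$ is linearly disjoint from $\sigma(L)$ over $\sigma(K)$.
\end{lemma}
\begin{proof}
For kind (B) this holds because $K$ and $\sigma(K)$ are algebraically closed. For kind (C$_p$), let $P$ be the perfect closure of $\sigma(K)$. It is an algebraically closed subfield of $K$, so by freeness
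\[
K \text{ and } P\sigma(L) \text{ are linearly disjoint over } P. \tag{$\ast$}
\]

We show that for kinds (A) and (C$_p$) the fields $K$ and $L^\partial$ are linearly disjoint over $K^\partial$. If not, let $m$ be least such that some $x_1,\dotsc,x_m\in L^\partial$ are linearly dependent over $K$ but not over $K^\partial$. Then $x_1,\dotsc,x_{m-1}$ are independent over $K$ and $x_m=\sum_{i<m}c_ix_i$, where the $c_i\in K$ are not all constants. Applying $\partial$ gives the non-trivial relation
$$\sum_{i<m}\partial(c_i)\tau(x_i)=0.$$
For $e=0$ this is a contradiction. For $e=1$ it says that the constants $\sigma(x_1),\dotsc,\sigma(x_{m-1})$ are dependent over $K$.

For kind (A), the minimality of $m$ makes them dependent over $K^\partial=\sigma(K)$. So $x_1,\dotsc,x_{m-1}$ are dependent over $K$, a contradiction. For kind (C$_p$), they are dependent over $P$ by $(\ast)$. So $x_1^{p^k},\dotsc,x_{m-1}^{p^k}$ are dependent over $K$ for some $k$. Take the least such $k$, which is positive. By the minimality of $m$ these constants are dependent over $K^p$, and taking $p$-th roots contradicts the choice of $k$.

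For kind (A) the lemma follows, since $\sigma(L)\subseteq L^\partial$. For kind (C$_p$), the inclusion $L^p\subseteq L^\partial$ shows that $L$ is separable, hence regular, over $K$. Therefore $\sigma(L)$ is linearly disjoint from $P$ over $\sigma(K)$, and we conclude by $(\ast)$.
\end{proof}

\begin{lemma}\label{closure}
Every $\sigma$-differential field $L$ has a closed extension of cardinality $|L|+\aleph_0$. For kinds \textup{(B)} and \textup{(C$_p$)} it can be chosen algebraic over $L$.
\end{lemma}
\begin{proof}
Extend $\sigma$ to $L^s$ in any way. Then $\partial$ extends uniquely to $L^s$. The field $\sigma(L^s)$ is separably algebraic over $\sigma(L)$, so it consists of constants. In characteristic $p$ it lies in the algebraic closure of the perfect field $\bigcap_kL^{p^k}$, which is a perfect subfield of $L^s$. Thus $L^s$ is a $\sigma$-differential field. This settles kind (B).

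For kind (A), let $L'=\sigma^{-1}(L^\partial)$, computed in the inversive closure of $(L,\sigma)$. Then $L\subseteq L'$ and $\sigma(L')=L^\partial$. The characteristic is zero, so $\partial$ extends to $L'$, and any extension vanishes on $\sigma(L')$.

For kind (C$_p$), let $L'=(L^\partial)^{1/p}$. The unique extension of $\sigma$ maps $L'$ into $\bigcap_kL^{p^k}$. If $(c_i)$ is a $p$-basis of $L^\partial$ over $L^p$, then $L'$ is the quotient of the polynomial ring $L[(Y_i)_i]$ by the relations $Y_i^p=c_i$. Hence $\tau+\varepsilon\partial$ extends to $L'$ by $Y_i\mapsto\tau(c_i)^{1/p}$.

Now alternate the steps $L\mapsto L^s$ and $L\mapsto L'$ and take the union.
\end{proof}

\begin{lemma}\label{amalg}
Let $B,C$ be closed free extensions of a closed field $A$. Then $B$ and $C$ embed over $A$ into a closed field which is free over both.
\end{lemma}
\begin{proof}
By Lemma \ref{lindisj} the ring $B\otimes_AC$ is a domain, and the maps $A\otimes_{\sigma(A)}\sigma(B)\to B$ and $A\otimes_{\sigma(A)}\sigma(C)\to C$ are injective. Tensoring them over $A$, we see that $\sigma(B)\otimes_{\sigma(A)}\sigma(C)$ embeds into $B\otimes_AC$. So $\sigma\otimes\sigma$ is injective and extends to the fraction field $D$. The homomorphisms $\tau+\varepsilon\partial$ on $B$ and $C$ agree on $A$, so they induce a homomorphism $D\to D[\varepsilon]$ lifting $\tau$. Since $\sigma(D)$ is generated by $\sigma(B)$ and $\sigma(C)$, we obtain a $\sigma$-differential field.

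Let $c$ be a transcendence basis of $C$ over $A$. Then $\sigma(c)$ is a transcendence basis of $\sigma(D)$ over $\sigma(B)$. It lies in $C$ and is algebraically independent over $A$, hence over $B$. So $D$ is free over $B$, and likewise over $C$. The closed extension of $D$ given by Lemma \ref{closure} is still free over $B$ and $C$: for kind (A) by Lemma \ref{lindisj}, and otherwise because it is algebraic over $D$.
\end{proof}

The last lemma of this section is about a fixed power of Frobenius. It says that one layer of $p$-th roots is enough to make a field strict, if the derivatives of these roots are generic. For usual derivations such roots play a central role in \cite{KLM}.

\begin{lemma}\label{onestep}
Let $m\geqslant 0$ and let $F$ be an $\fr^m$-differential field. Put $F_1=(F^\partial)^{1/p}$, so that $F\subseteq F_1\subseteq F^{1/p}$. Then $F$ extends to a model $U$ of $\fr^m-\dcf_p$ which is a separable field extension of $F_1$.
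\end{lemma}
\begin{proof}
Let $C=F^\partial$, let $(c_i)$ be a $p$-basis of $C$ over $F^p$ and let $y_{i,0}=c_i^{1/p}$. Adjoin to $F_1$ indeterminates $y_{i,j}$ for $j\geqslant 1$ and call the resulting field $U_0$. The homomorphism $\fr^m+\varepsilon\partial$ extends to $U_0$ by $y_{i,j}\mapsto y_{i,j}^{p^m}+\varepsilon y_{i,j+1}$, since this respects the relations $y_{i,0}^p=c_i$. It suffices to show that $U_0$ is strict. Then any model $U\supseteq U_0$ is separable over $U_0$, hence over $F_1$.

For $J\geqslant 0$ let $R_J=FU_0^p(y_{i,j}: j<J)$. The $y_{i,j}$ form a $p$-basis of $U_0$ over $R_0$, and $\partial(R_J)\subseteq R_{J+1}$. Suppose $f\in R_{J+1}\setminus R_J$. Then $f=h(y)$, where $y=(y_{i,J})_i$ and $h$ is a non-constant polynomial over $R_J$ of degree less than $p$ in each variable. We have
$$\partial(f)=h^\partial\big(y^{p^m}\big)+\sum_i\frac{\partial h}{\partial Y_i}(y)^{p^m}\,y_{i,J+1}.$$
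This is a non-trivial $R_{J+1}$-linear combination of $1$ and the $y_{i,J+1}$, so $\partial(f)\neq 0$.

Thus every constant $f$ lies in $R_0$. Let $(u_\beta)$ be a basis of $F$ over $C$ with $u_0=1$, and write $f=\sum_\beta g_\beta^pu_\beta$ with $g_\beta\in U_0$. Then
$$\sum_{\beta\neq0}g_\beta^{p^{m+1}}\partial(u_\beta)=0.$$
Since the kernel of $\partial$ on $F$ is $C$, the elements $\partial(u_\beta)$ with $\beta\neq 0$ are linearly independent over $C^{p^m}=F_1^{p^{m+1}}$. As $U_0$ is separable over $F_1$, they stay independent over $U_0^{p^{m+1}}$. Hence $f=g_0^p$.
\end{proof}

\section{Axioms for the limit theory}

We first check that $\TF$ holds in the limit (Proposition \ref{holds}). Then we show that its saturated models contain all small closed free extensions (Proposition \ref{embed}), which gives its completions. We use the following theorem of Hrushovski \cite{Hr}; see also \cite{SV}. It says that each axiom of $\acfa$ holds for all large powers of Frobenius.

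\begin{fact}\label{hru}
For every bound on complexity there is $q_0$ with the following property. Let $\Omega$ be an algebraically closed field of characteristic $p>0$, let $q\geqslant q_0$ be a power of $p$ and let $\rho(x)=x^q$. Let $V$ and $W\subseteq V\times V^\rho$ be varieties over $\Omega$ with both projections of $W$ dominant, and let $W_0\subseteq W$ be non-empty and open, all within the given bound. Then $(x,\rho(x))\in W_0$ for some $x\in V(\Omega)$.
\end{fact}

\begin{prop}\label{holds}
Each axiom of $\TF$ holds in all standard models of sufficiently large level.
\end{prop}
\begin{proof}
This is clear for (1) and (2), since the axiom ``if $p=0$ then $\sigma(K)\subseteq K^{p^k}$'' fails only at the levels $p,\dotsc,p^{k-1}$. Fix an instance of (3) and (4), and a standard model $K$ of level $q=p^n$ with data $V,W,W_0,g_i,c_j$ as in this instance. We have $\rho(x)=x^{q'}$, where $q'=q/p^k$. If $k>0$, then $p$ is fixed by the instance. So in any case $q'$ is large when $q$ is large.

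Shrink $W_0$ so that at each of its points $(x,x')$ the variety $V$ is smooth at $x$, the $g_i$ are defined at $x$, and the map
$$W\to\mathbb{A}^d\times V^\rho,\qquad (x,x')\mapsto(x_1,\dotsc,x_d,x')$$
is \'etale. By the Jacobian criterion, the complexity of $W_0$ stays bounded in terms of the instance. Let $\Gamma\colon V\to V\times V^\rho$ be the closed immersion $x\mapsto(x,x^{q'})$, and let $Y$ be the $K$-scheme $\Gamma^{-1}(W_0)$. By Fact \ref{hru}, applied to $K^{\alg}$, the scheme $Y$ is non-empty for large $q$.

\medskip
\textbf{Claim.} The first $d$ coordinates give an \'etale map $Y\to\mathbb{A}^d$.

\textit{Proof of the Claim.} Let $x\in Y(K^{\alg})$ and $v=\dim V$. As $V$ is smooth at $x$, so is $V^\rho$ at $x^{q'}$. Hence $W$ is smooth of dimension $v+d$ at $\Gamma(x)$, and near this point it is cut out in $V\times V^\rho$ by $v-d$ functions $f_j$. By \'etaleness, the cotangent space of $V\times V^\rho$ at $\Gamma(x)$ is spanned by the $df_j$, by $dX_1,\dotsc,dX_d$ and by the cotangent space of $V^\rho$. Pulling back along $\Gamma$ is surjective and kills the last of these. So the $v$ forms $d(f_j\circ\Gamma),dX_1,\dotsc,dX_d$ are a basis of the cotangent space of $V$ at $x$. Since the functions $f_j\circ\Gamma$ cut out $Y$, the Claim follows.
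\medskip

Let $a$ be the generic point of a component of $Y$ and let $F=K(a)$. By the Claim, $a_1,\dotsc,a_d$ is a separating transcendence basis of $F$ over $K$. So $\partial$ extends to an $\fr^{en}$-derivation of $F$ with $\partial(a_i)=g_i(a)$. Take $F_1$ and $U$ from Lemma \ref{onestep}. Then $a$ satisfies the conclusion of (3) in $U$.

Assume now that $K^\partial\neq\sigma(K)$, that is, $n\geqslant 2$. For large $q$ we have $q/p\geqslant\sqrt q>N$. Therefore the monomials $a^\nu=a_1^{\nu_1}\dotsm a_d^{\nu_d}$ with $\nu_i\leqslant N$ are linearly independent over $KF^{q/p}$. Suppose that
$$\sum_{j,\nu}\gamma_{j\nu}c_ja^\nu=0,$$
where the $\gamma_{j\nu}\in U^q$ are not all zero. Since $U$ is separable over $F_1$, we may take $\gamma_{j\nu}\in F_1^q\subseteq F^{q/p}$. Then $\sum_j\gamma_{j\nu}c_j=0$ for every $\nu$. But $U$ is separable over $K$, so the $c_j$ are linearly independent over $U^q$, a contradiction. Thus $a$ also satisfies the conclusion of (4) in $U$.

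For the given $q$, these conclusions are first-order in the language of differential rings. By model completeness $K\preccurlyeq U$, so they have a solution in $K$.
\end{proof}

From now on, ``closed'' refers to the kind of the model under discussion. Axiom (3), with $V=\mathbb{A}^1$, $W=\mathbb{A}^2$ and $g_1=1$, gives $\partial\neq 0$. So a model of kind (C$_p$) is imperfect and $\sigma(K)\subseteq K^{p^2}\neq K^\partial$. Hence Axiom (4) applies to all kinds except (A).

\begin{prop}\label{embed}
Let $K\models\TF$, let $L$ be a closed free extension of $K$, and let $K^*\succcurlyeq K$ be $|L|^+$-saturated. Then there is an embedding $j\colon L\to K^*$ over $K$ such that $K^*$ is free over $j(L)$.
\end{prop}
\begin{proof}
We write the proof for kinds (B) and (C$_p$). For kind (A), omit all the conditions about algebraic independence over $K\sigma(K^*)$. Freeness then follows from Lemma \ref{lindisj}.

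A tuple from $K^*$ is algebraically independent over $K\sigma(K^*)$ exactly when it satisfies the linear independence conditions of Axiom (4), for all $N$ and all admissible $c_1,\dotsc,c_s\in K$. So this property is a partial type over $K$. Any finitely many of its conditions follow from a single one.

\medskip
\textbf{Claim.} For each finite tuple $u$ from $L$ there is $u^*$ in $K^*$ such that $(u,\sigma(u),\partial(u))$ and $(u^*,\sigma(u^*),\partial(u^*))$ have the same ideal over $K$, and each subtuple of $u$ which is algebraically independent over $K\sigma(L)$ corresponds to a subtuple of $u^*$ which is algebraically independent over $K\sigma(K^*)$.

\textit{Proof of the Claim.} Let $a=(u,\partial(u))$ and put
$$M_0=K\big(\sigma_k^i(a): i\geqslant 1,\ k\geqslant 0\big),\qquad M=M_0(a).$$
The field $M$ is stable under all $\sigma_k$, and $M_0$ is the compositum of $K$ and $\bigcup_k\sigma_k(M)$. In particular, $M_0$ is algebraic over $K\sigma(M)$. By Lemma \ref{lindisj}, $M$ is regular over $K$. In characteristic $p$ the field $\bigcup_k\sigma_k(M)$ is perfect. So a $p$-basis of $K$ is a $p$-basis of $M_0$, and it stays $p$-independent in $M$. Thus in any characteristic $M$ is separable over $M_0$. After reordering $a$, we may assume that $b=(a_1,\dotsc,a_d)$ is a separating transcendence basis of $M$ over $M_0$.

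The field $M$ need not be stable under $\partial$, so we change the derivation (a similar reduction appears in \cite{Go2}). Let $\pi\colon L\to M$ be an $M$-linear projection and let $D=\pi\circ\partial|_M$. This is a $\tau$-derivation of $M$. It agrees with $\partial$ on $K$ and on $u$, and it vanishes on each $\sigma_k(M)$.

The fields $K(a,\sigma_k(a),\dotsc,\sigma_k^m(a))$ increase with $k$ and $m$, and their union is $M$. Write each $D(a_i)$, for $i\leqslant d$, as a rational expression $G_i(a)$ in the generators of one of them. Consider the following conditions on a tuple $x$:
\begin{itemize}
\item[(i)] for all $k,m$, the tuples $(x,\sigma_k(x),\dotsc,\sigma_k^m(x))$ and $(a,\sigma_k(a),\dotsc,\sigma_k^m(a))$ have the same ideal over $K$;
\item[(ii)] $\partial(x_i)=G_i(x)$ for $i\leqslant d$;
\item[(iii)] $x_1,\dotsc,x_d$ are algebraically independent over $K\sigma(K^*)$.
\end{itemize}
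We show that they are finitely satisfiable. Given a finite part, put $\rho=\sigma_k$ and $a'=(a,\rho(a),\dotsc,\rho^m(a))$. Take $k,m$ so large that the chosen part of (i) and the $G_i$ are expressed in terms of $a'$, and $a$ is separably algebraic over $K(b,\rho(a'))$. Let $V$ and $W$ be the loci of $a'$ and $(a',\rho(a'))$ over $K$. They are geometrically integral by regularity. By freeness, $\rho(a')$ has the same transcendence degree over $K$ as $a'$, so it is generic in $V^\rho$. Since $K(\rho(a'))\subseteq M_0$, the tuple $b$ is a separating transcendence basis of $K(W)$ over $K(V^\rho)$. Any $x'$ with $(x',\rho(x'))\in W$ has the form $(x,\rho(x),\dotsc,\rho^m(x))$. Hence Axioms (3) and (4) give a solution of our finite part.

Let $a^*$ satisfy (i)--(iii) in $K^*$. By (i), the assignment $a\mapsto a^*$ extends to an embedding $\iota\colon M\to K^*$ over $K$ commuting with all $\sigma_k$. The derivations $\partial\circ\iota$ and $\iota\circ D$ agree on $K$ and vanish on each $\sigma_k(M)$. By (ii) they agree on $b$. So they agree on $M$, and $u^*=\iota(u)$ satisfies $\partial(u^*)=\iota(\partial(u))$. This gives the first assertion. The tuple $b$ is a transcendence basis of $M$ over $K\sigma(M)$. So by (iii), $\iota(M)$ is algebraically disjoint from $K\sigma(K^*)$ over $K\sigma(\iota(M))$. This gives the second assertion, and the Claim is proved.
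\medskip

By the Claim and saturation, we may embed $L$ into $K^*$ over $K$ so that a transcendence basis of $L$ over $K\sigma(L)$ stays independent over $K\sigma(K^*)$. Identify $L$ with its image. Then $L$ is algebraically disjoint from $K\sigma(K^*)$ over $K\sigma(L)$. As $K^*$ is free over $K$, the field $K\sigma(L)$ is algebraically disjoint from $\sigma(K^*)$ over $\sigma(L)$. By transitivity, $K^*$ is free over $L$.
\end{proof}

\begin{cor}\label{elem}
Let $U,U'$ be models of $\TF$ of the same kind, which are free over closed subfields $A$ and $A'$ respectively.
\begin{enumerate}
\item If $L$ is a closed free extension of $A$ and $U$ is $|L|^+$-saturated, then $L$ embeds into $U$ over $A$ so that $U$ is free over the image.
\item Every isomorphism $A\to A'$ is a partial elementary map from $U$ to $U'$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $K\preccurlyeq U$ containing $A$ with $|K|=|A|$. Amalgamate $K$ and $L$ over $A$ by Lemma \ref{amalg}, and embed the amalgam into $U$ over $K$ by Proposition \ref{embed}.

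For (2), we may assume that $U$ and $U'$ are $|A|^+$-saturated. Consider all isomorphisms between closed subfields of cardinality $|A|$ over which $U$ and $U'$ are free. By (1), each of them extends, within this family, to any elementary substructure of $U$ of cardinality $|A|$ containing its domain. The same holds in the other direction, so this is a back-and-forth system.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item A sentence follows from $\TF$ if and only if it holds in all standard models of all but finitely many levels.
\item The theory $\TF$ is decidable.
\item Two models of $\TF$ are elementarily equivalent if and only if they have the same kind and the actions of $\sigma$ on the algebraic closure of the prime field are conjugate. For each kind, every conjugacy class occurs.
\end{enumerate}
\end{theorem}
\begin{proof}
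Let $k$ be the algebraic closure of the prime field in a model $K$. Then $\sigma(k)=k$ and $\partial$ vanishes on $k$. So $k$ is closed and $K$ is free over $k$. By Corollary \ref{elem}, the kind of $K$ and the isomorphism type of $(k,\sigma)$ determine the theory of $K$.

These two invariants are described by the following \textit{basic sentences}. For a prime $p$ and integers $N>0$, $j\geqslant 0$, take
$$p=0\ \wedge\ (\forall x)\big(x^{p^N}=x\to\sigma(x)=x^{p^j}\big).$$
For a Galois number field $E=\mathbb{Q}(\alpha)$ with $\alpha$ integral and for $g\in\gal(E/\mathbb{Q})$, let $f$ be the minimal polynomial of $\alpha$. For any $N$ and any $G\in\mathbb{Z}[1/N!][X]$ with $g(\alpha)=G(\alpha)$, take
$$N!\neq 0\ \wedge\ (\exists x)\big(f(x)=0\wedge\sigma(x)=G(x)\big)\ \wedge\ \theta,$$
where $\theta$ is ``$K^\partial=\sigma(K)$'' or its negation. A model of characteristic $p$ is described by the sentences of the first form which it satisfies, and a model of characteristic zero by those of the second form. Any finitely many sentences in such a description follow from a single one, obtained by enlarging $N$ and $E$.

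Every basic sentence holds at infinitely many levels. For the first form, take $n\equiv j \pmod N$. For the second, the Chebotarev density theorem gives infinitely many primes $p$ whose Frobenius class contains $g$. We take $n=1$ or $n=1+[E:\mathbb{Q}]$, according to $\theta$. Proposition \ref{holds} and compactness now show that all values of the invariants occur, which proves (3).

By compactness it also follows that
\[
\TF\nvdash\varphi\iff \TF\vdash\psi\to\neg\varphi\ \text{ for some basic sentence }\psi.
\]
If the right-hand side holds, then $\varphi$ fails at infinitely many levels, by Proposition \ref{holds} and the previous paragraph. Together with Proposition \ref{holds}, this proves (1). The equivalence also shows that the non-consequences of $\TF$ are recursively enumerable. So are its consequences, which proves (2).
\end{proof}

\begin{cor}\label{companion}
The theory of $\sigma$-differential fields of characteristic zero has a model companion. It consists of the sentences which hold in the standard models of level $p$ for all but finitely many primes $p$.
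\end{cor}
\begin{proof}
By the proof of Theorem \ref{main}, these sentences axiomatize the models of $\TF$ of kind (A). Any extension of such a model is free by Lemma \ref{lindisj}, so Corollary \ref{elem}(2) gives model completeness. Any $\sigma$-differential field of characteristic zero extends to a closed field $L$ by Lemma \ref{closure}. By Theorem \ref{main}(3), some model of kind (A) contains a copy of $(\mathbb{Q}^{\alg},\sigma)\subseteq L$. By Corollary \ref{elem}(1), $L$ embeds into an elementary extension of this model.
\end{proof}

\begin{cor}\label{periodic}
Let $\varphi$ be a sentence and let $S$ be the set of pairs $(p,n)$ such that $\varphi$ holds in all standard models of level $p^n$.
\begin{enumerate}
\item For each $p$, the set $\{n:(p,n)\in S\}$ is eventually periodic.
\item There is a Galois number field $E$ such that, for all large $p$, whether $(p,n)\in S$ depends only on $n$ and on the Frobenius class of $p$ in $\gal(E/\mathbb{Q})$. In particular, for each $n$ the set $\{p:(p,n)\in S\}$ has a rational density.
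\end{enumerate}
\end{cor}
\begin{proof}
The basic sentences separate the completions of $\TF$. So $\varphi$ is equivalent to a Boolean combination of them modulo $\TF$, and hence at all but finitely many levels. For basic sentences both statements are clear.
\end{proof}

\section{Simplicity and the fixed field}

Fix a completion of $\TF$ and a monster model $U$. We add to the language the multiplicative inverse, the maps $\sigma_k$ and the $\lambda$-functions of $\sigma$. The latter are defined as follows. If $x_1,\dotsc,x_m$ are linearly independent over $\sigma(U)$ and $y=\sum_i\sigma(z_i)x_i$, then $\lambda_{m,i}(y,x_1,\dotsc,x_m)=z_i$. In all other cases the value is zero. All these functions are definable.

The \textit{substructures} of $U$ are now the $\sigma$-differential subfields $E$ which are linearly disjoint from $\sigma(U)$ over $\sigma(E)$. We write $\langle X\rangle$ for the substructure generated by $X$, and $\overline X$ for $\langle X\rangle^s$.

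\begin{lemma}\label{twist}
Let $E$ be a substructure. The extensions of $\sigma|_E$ to $E^s$ are the maps $\sigma'=\sigma\gamma$ with $\gamma\in\gal(E^s/E)$. Each of them, with the corresponding extension $\partial'$ of $\partial|_E$, makes $E^s$ a closed field. In particular, $E^s$ is a closed substructure of $U$.
\end{lemma}
\begin{proof}
Every extension $\sigma'$ has image $\sigma(E)^s=\sigma(E^s)$, which gives the first statement. By the proof of Lemma \ref{closure}, $(E^s,\sigma',\partial')$ is a $\sigma$-differential field, and for kind (B) it is closed.

For kind (A) we have $E^\partial=E\cap\sigma(U)=\sigma(E)$. For kind (C$_p$), the field $\sigma(E)^{1/p}\subseteq E$ is linearly disjoint from $\sigma(U)$ over $\sigma(E)$. So $U$ is separable over $E$ and $E^\partial=E^p$. Let $x\in E^s$ satisfy $\partial'(x)=0$, let $f$ be its minimal polynomial over $E$, and put $\tau'=(\sigma')^e$. Then $f^\partial(\tau'(x))=0$. Since $E$ is linearly disjoint from $\sigma(E^s)$ over $\sigma(E)$, the element $\tau'(x)$ has degree $\deg f$ over $E$. As $f$ is monic, we get $f^\partial=0$. So $x$ is separably algebraic over $E^\partial$, and it lies in $\sigma'(E^s)$ or in $(E^s)^p$, according to the kind.

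The last statement follows by taking $\gamma=1$ and applying Lemma \ref{lindisj}.
\end{proof}

By Corollary \ref{elem}, the type of a tuple $a$ is therefore determined by the isomorphism type of $(\overline a,a)$. This is the form which quantifier elimination takes in the limit.

\begin{lemma}\label{qfstable}
Every quantifier-free formula is stable.
\end{lemma}
\begin{proof}
Let $M\preccurlyeq U$ have cardinality $2^{\aleph_0}$ and let $a$ be a finite tuple. For every finite tuple $c$ there is a finite tuple $c'$ such that the ideal of $c$ over $M\sigma(U)$ is generated by polynomials over $M(\sigma(c'))$. Close $a$ under $c\mapsto c'$, under $\partial$ and under all $\sigma_k$. We obtain a $\sigma$-differential field $E\supseteq M(a)$ which is countably generated over $M$ as a field, and is linearly disjoint from $M\sigma(U)$ over $M\sigma(E)$. Since $M$ is a substructure, $M\sigma(E)$ is linearly disjoint from $\sigma(U)$ over $\sigma(E)$. So $E$ is a substructure.

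The isomorphism type of $(E,a)$ over $M$ is described by countably many polynomials over $M$. Hence there are at most $2^{\aleph_0}$ quantifier-free types over $M$, and the lemma follows.
\end{proof}

For $M\preccurlyeq U$, write $A\perp_MB$ if every quantifier-free formula over $M\cup B$ which is satisfied by a tuple from $A$ is satisfied by a tuple from $M$. Lemma \ref{qfstable} and local stability (\cite[Chapter 1, Section 2]{Pi}) give the following facts. A quantifier-free type over $M$ is definable. It has a unique finitely satisfiable extension to any larger set, and this extension is given by its definition. The relation $\perp_M$ is symmetric. If $A\perp_MB$, then the quantifier-free types of $A$ and $B$ over $M$ determine that of $AB$; we refer to this as \textit{stationarity}. Clearly $A\perp_MB$ implies $\langle MA\rangle\perp_M\langle MB\rangle$. We also need to pass to separable closures.

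\begin{lemma}\label{sepind}
If $A\perp_MB$, then $\overline{MA}\perp_M\overline{MB}$.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that if $X\supseteq M$ is a substructure and $B\perp_MX$, then $B\perp_MX^s$. Put $E=\langle XB\rangle$ and $F=EX^s$. If a polynomial over $X$ has a root in $E$, then by finite satisfiability it has a root in $X$. So $E\cap X^s=X$ and $F=E\otimes_XX^s$.

\medskip
\textbf{Claim.} The field $F$ is a substructure.

\textit{Proof of the Claim.} Since $E^s$ is a substructure and $\sigma(E^s)$ is Galois over $\sigma(F)$, it is enough to show that $F\cap\sigma(E^s)=\sigma(F)$. By Galois theory, $F\cap E\sigma(E^s)=EX_1$ for a field $X\subseteq X_1\subseteq X^s$. Let $x\in X_1$ have minimal polynomial $g$ over $X$. Then $x=R(s)$, where $R$ is a polynomial over $E$ and $s$ is a root of $f^\sigma$ for some monic separable polynomial $f$ over $E$. The statement
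\begin{center}
``$f$ is separable and $g(R(s))=0$ for some root $s$ of $f^\sigma$''
\end{center}
is quantifier-free in the coefficients, by quantifier elimination for algebraically closed fields. The coefficients of $f$ and $R$ are terms in elements of $X$ and $B$. So the statement stays true when these elements of $B$ are replaced by suitable elements of $M$. Hence $g$ has a root in $X\sigma(X^s)$. This field is Galois over $X$, so it contains $x$. We conclude that
$$F\cap\sigma(E^s)\subseteq E\sigma(X^s)\cap\sigma(E^s)=\sigma(F),$$
where the equality holds because $E$ and $\sigma(E^s)$ are linearly disjoint over $\sigma(E)$. This proves the Claim.
\medskip

Choose $B'\equiv_MB$ with $B'\perp_MX^s$. By stationarity, $B'\mapsto B$ gives an isomorphism $\langle XB'\rangle\to\langle XB\rangle$ over $X$. Tensoring with $X^s$ gives an isomorphism of $\sigma$-differential fields over $X^s$. By the Claim, applied to $B$ and to $B'$, it is an isomorphism of substructures. So $B$ and $B'$ have the same quantifier-free type over $X^s$.
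\end{proof}

The Galois-theoretic step in the next proof is adapted from Chatzidakis and Pillay \cite{CP}.

\begin{prop}\label{indthm}
Let $M\preccurlyeq U$ and let $A,B,C_1,C_2$ be enumerated closed substructures containing $M$. Assume that $A\perp_MB$, $C_1\perp_MA$, $C_2\perp_MB$ and $C_1\equiv_MC_2$. Then there is $C^*$ such that $C^*\equiv_AC_1$, $C^*\equiv_BC_2$ and $C^*\perp_MAB$.
\end{prop}
\begin{proof}
Choose $C\equiv_MC_1$ with $C\perp_MAB$, and let $E=\langle ABC\rangle$. By symmetry and stationarity we also have $A\perp_MBC$ and $B\perp_MAC$. Stationarity gives isomorphisms $\langle AC_1\rangle\to\langle AC\rangle$ over $A$ and $\langle BC_2\rangle\to\langle BC\rangle$ over $B$. Extend them to field isomorphisms $h_1,h_2$ of the separable closures. By Lemma \ref{twist} we have $h_i\sigma h_i^{-1}=\sigma\gamma_i$, where $\gamma_1\in\gal(\overline{AC}/\langle AC\rangle)$ and $\gamma_2\in\gal(\overline{BC}/\langle BC\rangle)$.

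We claim that
$$\overline{AC}\cap\big(E\cdot\overline{AB}\cdot\overline{BC}\big)=\langle AC\rangle.$$
An element of the left-hand side has the form $\alpha=R(\beta,\delta)$, where $R$ is a polynomial over $E$, $\beta\in\overline{AB}$ and $\delta\in\overline{BC}$. Let $f,g,h$ be the minimal polynomials of $\alpha,\beta,\delta$ over $\langle AC\rangle,\langle AB\rangle,\langle BC\rangle$ respectively. The statement ``$g,h$ are separable and have roots $\beta,\delta$ with $f(R(\beta,\delta))=0$'' is quantifier-free in the coefficients. As $B\perp_MAC$, it stays true when the elements of $B$ occurring in $g,h,R$ are replaced by suitable elements of $M$. The new roots lie in $A$ and $C$. So $f$ has a root in $\langle AC\rangle$, which proves the claim.

The same holds with $A,B,C$ permuted. By Galois theory, there is $\gamma\in\gal(E^s/E)$ which extends $\gamma_1$, $\gamma_2$ and the identity of $\overline{AB}$. Let $L$ be the closed field $(E^s,\sigma\gamma,\partial')$ of Lemma \ref{twist}. Derivations extend uniquely to separable closures, so $L$ is an extension of $\overline{AB}$, and $h_1,h_2$ are embeddings of $\sigma$-differential fields into $L$. The maps $\sigma\gamma$ and $\sigma$ have the same image on each of $E^s,\overline{AB},\overline{AC},\overline{BC}$. Hence $L$ is free over the last three fields, and $E$ is linearly disjoint from $\sigma\gamma(L)$ over $\sigma(E)$.

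By Corollary \ref{elem}(1) there is an embedding $j\colon L\to U$ over $\overline{AB}$ with $U$ free over $j(L)$. Put $C^*=j(C)$. By Corollary \ref{elem}(2), the maps $jh_1$ and $jh_2$ are elementary, so $C^*\equiv_AC_1$ and $C^*\equiv_BC_2$. By Lemma \ref{lindisj}, $j(L)$ is a substructure, and hence so is $j(E)$. Thus $C^*$ and $C$ have the same quantifier-free type over $AB$, and $C^*\perp_MAB$.
\end{proof}

\begin{theorem}\label{simple}
Every completion of $\TF$ is simple.
\end{theorem}
\begin{proof}
Let $c$ be a finite tuple and let $N\preccurlyeq U$. Take a countable $M\preccurlyeq N$ over which the quantifier-free type of $c$ over $N$ is definable. By \cite[Proposition 7.2.5]{TZ}, it suffices to show that $\tp(c/N)$ does not divide over $M$.

Let $(N_i)_{i<\omega}$ be an $M$-indiscernible sequence with $N_0=N$. There is a model $M'\supseteq M$ over which it is indiscernible and such that each $\tp(N_i/M'N_{<i})$ is finitely satisfiable in $M'$. (Make the sequence indiscernible in a Skolemization, continue it by a reversed copy of $\omega$, and take the Skolem hull of $M$ and the new part.) We may assume that $\tp(c/NM')$ is finitely satisfiable in $N$. Its quantifier-free part is then definable over $M$. So $c\perp_MNM'$, and hence $c\perp_{M'}N$.

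We find by induction on $i$ a tuple $c_i$ such that $c_iN_j\equiv_{M'}cN$ for all $j\leqslant i$ and $c_i\perp_{M'}N_{\leqslant i}$. Put $c_0=c$. Given $c_{i-1}$, choose $c'$ with $c'N_i\equiv_{M'}cN$. By Lemma \ref{sepind}, Proposition \ref{indthm} applies over $M'$ to
$$A=\overline{M'N_{<i}},\quad B=\overline{M'N_i},\quad C_1=\overline{M'c_{i-1}},\quad C_2=\overline{M'c'},$$
and it yields $c_i$. By compactness, $\tp(c/N)$ does not divide over $M$.
\end{proof}

No completion is stable, since the fixed field of $\sigma$ is pseudofinite. None is supersimple, because of the chain of definable subfields $U\supsetneq\sigma(U)\supsetneq\sigma^2(U)\supsetneq\dotsb$. The derivation induces no new structure on the fixed field, which has the following consequence for standard models.

\begin{cor}\label{count}
For every formula $\varphi(x,y)$, with $x$ of length $m$, there are a constant $C$ and a finite set of pairs $(d,\mu)\in\mathbb{N}\times\mathbb{Q}_{\geqslant0}$ with the following property. For every standard model $K$ of level $q$ and every tuple $b$ from $K$, one of these pairs satisfies
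$$\Big|\,\#\{c\in\mathbb{F}_q^m:K\models\varphi(c,b)\}-\mu q^d\,\Big|\leqslant Cq^{d-1/2}.$$
\end{cor}
\begin{proof}
By \cite{CDM}, such estimates hold for the sets defined in finite fields by one formula of the language of rings, with parameters. Finitely many levels can be absorbed into $C$. So it is enough to consider a non-principal ultraproduct $K$ of a sequence of standard models $K_i$ whose levels tend to infinity, with fixed field $\Phi$, and to show that each set $Z=\{c\in\Phi^m:K\models\varphi(c,b)\}$ is definable with parameters in the pure field $\Phi$.

Let $\Omega$ be the ultraproduct of the difference fields $(K_i^{\alg},\sigma)$. It is a model of $\acfa$ by Fact \ref{hru}, and its fixed field is $\Phi$. Take a countable $A\preccurlyeq K$ containing $b$. For $c\in\Phi^m$, the field $E_c=A(\sigma_k(c):k\geqslant0)$ equals $A\sigma(E_c)$ and is stable under $\partial$ and all $\sigma_k$, so it is a substructure. The derivation on $E_c^s$ is determined by $\sigma$ and $\partial|_A$, because it vanishes on the $\sigma_k(c)$. Hence, if $c,c'\in\Phi^m$ have the same type over $A$ in $\Omega$, then $c\mapsto c'$ extends to an isomorphism $E_c^s\to E_{c'}^s$ of $\sigma$-differential fields over $A$. By Lemma \ref{twist} and Corollary \ref{elem}, $c$ and $c'$ have the same type over $A$ in $K$.

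The pair $(\Omega,K)$ is $\aleph_1$-saturated, so it follows that $Z$ is definable in $\Omega$. By \cite[(1.11)]{CH99}, every subset of $\Phi^m$ which is definable in $\Omega$ is definable in the pure field $\Phi$.
\end{proof}

\begin{remark}
The following computation, in the spirit of \cite{CH03}, shows that Theorem \ref{simple} fails if the $p$-th power of the derivation is named as well. Let $K\models\dcf_p$ and $\partial(t)=1$. Identify $a,b\in\mathbb{F}_p$ with integers in $\{0,\dotsc,p-1\}$. The solutions of
$$\partial(y)=\Big(\frac at+\frac b{t+1}\Big)y$$
are the constant multiples of $t^a(t+1)^b$. For a non-zero solution $y$ and $\partial(z)=y$, we have $\partial^p(z)=0$ exactly when $t^{p-1}$ does not occur in this polynomial, that is, when $a+b<p-1$. So $\partial^p$ and Frobenius uniformly define a linear order on $\mathbb{F}_p$. By Theorem \ref{simple}, no formula in $\partial$ and Frobenius defines $\partial^p$ for infinitely many $p$.
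\end{remark}

The projection used in Proposition \ref{embed} does not preserve commutation between derivations, so our proof does not answer the following.

\begin{question}
Is the limit theory of existentially closed fields of characteristic $p$ with several commuting derivations, expanded by Frobenius, decidable?
\end{question}

\end{document}
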